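\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Short unit fraction representations using shifted Golomb primes}
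\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a nonzero integer $h$. Agrawal showed that every positive rational $a/b$ without a congruence obstruction is a sum of distinct fractions $1/(g-h)$ with $g$ a Golomb prime. We prove that for $a/b\le 1$ this can be done with $O(\log\log b)$ terms and, simultaneously, with every $g\le b^{O(1)}$. Both bounds are best possible apart from the implied constants. Thus Erd\H{o}s's conjecture on short Egyptian fractions, recently proved for unrestricted denominators, remains true for shifted Golomb primes. The proof is unconditional, and includes an analogue of Linnik's theorem for Golomb primes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{unit fraction representation} expresses a positive rational number as a finite sum of reciprocals of distinct positive integers. Its cost can be measured by the number of terms and by the largest denominator. Erd\H{o}s \cite{Er50} proved that every $a/b\in(0,1)$ has a representation with $O(\log b/\log\log b)$ terms and that $(b-1)/b$ needs $\gg\log\log b$ terms. He conjectured that the lower bound gives the true order. Vose \cite{Vo} obtained $O(\sqrt{\log b})$, and the conjecture was proved in 2026 by OpenAI \cite{OAI}; see Bloom and van Doorn \cite{BvD} for a simplified proof and for the history.

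Less is known when the denominators must lie in a sparse set. Building on the method of Croot \cite{Cr} and on his own density theorem \cite{Bl1}, Bloom \cite{Bl2} proved that the shifted primes $p-h$ represent every positive rational $a/b$ with $(b,h)=1$. Agrawal \cite{Ag}, who also used ideas of Liu and Sawhney \cite{LS}, replaced the primes by a subset of relative density zero. These are existence theorems, and they leave the following question open.

\begin{question}
How many terms are needed in a representation by shifted primes, and how large must the primes be?
\end{question}

We answer it, up to constants, for the set considered by Agrawal, which goes back to Golomb \cite{Go}.

\begin{definition*}
The set $\G=\{3,5,17,23,29,\dots\}$ of \emph{Golomb primes} is defined recursively: an odd prime $p$ lies in $\G$ if and only if no element of $\G$ divides $p-1$. An integer with no factor in $\G$ is \emph{Golomb-prime-free}. For a fixed integer $h\ne0$, a positive integer $b$ is \emph{admissible} if $(b,h)=1$ and $(b,h-1)$ is Golomb-prime-free.
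\end{definition*}

\begin{theorem}[Erd\H{o}s \cite{Er61}]\label{thm:erdos}
The number of Golomb primes up to $x$ is $(1+o(1))x/(\log x\log\log x)$.
\end{theorem}

\begin{theorem}[Agrawal \cite{Ag}]\label{thm:ag}
Let $a,b$ be coprime positive integers with $b$ admissible, and let $y\ge|h|$. There is a finite set $B$ of Golomb primes greater than $y$ such that
\begin{equation}\label{eq:rep}
\frac ab=\sum_{g\in B}\frac1{g-h}.
\end{equation}
\end{theorem}

Admissibility is necessary here. The proof in \cite{Ag} draws its denominators from $[1,N]$, where $b\le\log\log N$, and states no bound for $|B|$.

There is an obvious lower bound for $|B|$. List the Golomb primes greater than $y$ as $g_1<g_2<\cdots$, and let $K\ge0$ be the largest integer with $\sum_{i\le K}1/(g_i-h)\le a/b$. Then \eqref{eq:rep} forces $|B|\ge K$. Our main result says that few further terms are needed.

\begin{theorem}[Main result]\label{thm:main}
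For each $h\neq 0$ there is a constant $C$ with the following property. Let $a,b,y$ be as in Theorem~\ref{thm:ag}, and put $X=3b\prod_{i\le K}(g_i-h)$. Then \eqref{eq:rep} holds for a set $B$ of Golomb primes greater than $y$ with
\[
|B|\le K+C\log\log X\qquad\text{and}\qquad \max B\le X^{C}.
\]
\end{theorem}

If $y$ and $a/b$ are bounded, then $K\ll1$ and $X\ll b$, and we obtain the following.

\begin{corollary}\label{cor:main}
Fix $h\ne0$ and $y\ge|h|$. Every $a/b\in(0,1]$ with $b\ge3$ admissible has a representation \eqref{eq:rep} by $O(\log\log b)$ distinct Golomb primes, all in $(y,b^{O(1)}]$.
\end{corollary}

Both bounds have the correct order. For every admissible $b$, the fraction $(b-1)/b$ needs $\gg\log\log b$ terms by \cite{Er50}, and if $b$ is prime then some $g-h$ must be a multiple of $b$. We do not determine the best constants. When $h=-1$ every $b$ is admissible, so the corollary contains the theorem of \cite{OAI}, which we do not use. The same proof gives both bounds in Bloom's theorem on all shifted primes (Remark~\ref{rem:all}). In a different range, for fixed $a/b$ and $y\to\infty$, Theorem~\ref{thm:main} shows that the shortest representation has $K+O(\log K)$ terms.

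The Siegel--Walfisz-type theorem of \cite{Ag} counts Golomb primes up to $x$ in progressions to moduli $(\log x)^A$. We need moduli as large as a power of $x$. Put
\[
\sigma(q)=\sigma_Z(q)=\prod_{g\in\G,\ g\le Z,\ g\nmid q}\Big(1-\frac1g\Big).
\]

\begin{theorem}[Golomb primes in arithmetic progressions]\label{thm:linnik}
There is an absolute constant $c\in(0,1/2)$ and, for each large $Z$, a prime $p_Z$, with $p_Z\to\infty$ as $Z\to\infty$, such that the following holds. Let $Z\le x\le Z^2$ and $q\le Z^c$. Suppose that $(a,q)=1$ and that $(a-1,q)$ is Golomb-prime-free.
\begin{enumerate}
\item[(i)] There is a Golomb prime $g\equiv a\pmod q$ in $(x,2x]$.
\item[(ii)] If $p_Z\nmid q$ and $xZ^{-c}\le H\le x$, then the number of Golomb primes $g\equiv a\pmod q$ in $(x,x+H]$ is $\gg H\sigma(q)/(\phi(q)\log Z)$.
\end{enumerate}
\end{theorem}

Part (i) is Linnik's theorem for Golomb primes. Some statement of this kind is unavoidable, since Corollary~\ref{cor:main} produces a Golomb prime $g\le b^{O(1)}$ with $g\equiv h\pmod b$ for every admissible prime $b$.

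\section{Notation and outline of the proof}

\subsection*{Notation}
\begin{itemize}
\item The letters $l$ and $\ell$ denote primes and $g$ denotes a Golomb prime. We write $\psi(n)=|n|/\phi(|n|)$ and $e(\theta)=e^{2\pi i\theta}$, and we put $(0,q)=q$.
\item $Y$ is a large parameter and $\lambda=\lfloor\sqrt{\log Y}\rfloor$, so that $\log\lambda\asymp\log\log Y$.
\item The constant $c$ is always that of Theorem~\ref{thm:linnik}. From Section~\ref{sec:small} on, implied constants may depend on $h$.
\end{itemize}
Products and divisors of admissible numbers are admissible. A prime $l\equiv1\pmod3$ is not in $\G$, so it is admissible if $l\nmid h$. If $g>|h|$, then $g-h$ is admissible: a common prime factor with $h$ would divide $g$, and a common Golomb prime factor with $h-1$ would divide $g-1$.

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
The proofs in \cite{OAI,BvD} divide representations by integers over which there is no control, and remove repeated terms by splitting identities. Neither operation preserves shifted primes. We proceed in three stages instead.

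First, in Section~\ref{sec:small}, we show that for a positive proportion of the admissible multiples $n$ of a suitable prescribed integer, all fractions $v/n$ with $V\le v\le2V$ are sums of $O(1)$ reciprocals of shifted Golomb primes. Here $V$ is a power of $\log Y$. The averaging over $n$ is that of Prachar \cite{Pr} and Alford, Granville and Pomerance \cite{AGP}, and the additive step is Schnirelmann's method.

Second, Proposition~\ref{prop:main} shows that this positive density alone suffices for sums of $O(\log\log Y)$ such fractions to fill a long arithmetic progression. This is the main new step, and it is proved in Appendix~\ref{app}. Expansions with $O(\log\log Y)$ digits, each digit a product of small primes, give many distinct sums. A discrete form of Kaufman's projection argument \cite{Ka} turns these into a dense subset of a progression. Division by a variable prime makes the progression homogeneous, and the multipliers $v$ fill the gaps. Products of small primes, digit expansions and division by a prime also occur, in other ways, in \cite{OAI,BvD}.

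Third, in Section~\ref{sec:main}, a greedy algorithm steers $a/b$ into one such progression, and a second progression, made of much smaller fractions, cancels the denominator that this creates. A greedy first step is also used in \cite{OAI,BvD}.

\section{Some technical estimates}

By Theorem~\ref{thm:erdos} and partial summation, for fixed $\eps>0$ and $Z\to\infty$,
\begin{equation}\label{eq:sums}
\sum_{g\le Z}\frac1g\sim\log\log\log Z,\qquad \sum_{Z^\eps<g\le Z^3}\frac1g\to0,\qquad \sum_{\log Z<g\le Z^\eps}\frac1g\to\infty.
\end{equation}

\begin{theorem}[{Fundamental lemma; see \cite[Chapter 19]{Ko}}]\label{thm:FL}
Let $P$ be a product of distinct primes $l\le z$ and let $u\ge2$. There are weights $\xi_d^\pm\in[-1,1]$, supported on the divisors $d\le z^u$ of $P$, such that $\sum_{d\mid n}\xi_d^-\le 1_{(n,P)=1}\le\sum_{d\mid n}\xi_d^+$ for all $n$, and
\[
\sum_d\xi_d^\pm\delta(d)=(1+O(e^{-u}))\prod_{l\mid P}(1-\delta(l))
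\]
for every multiplicative $\delta$ with $0\le\delta(l)\le\min(9/10,8/l)$.
\end{theorem}

We refer to the following standard consequence as \emph{the upper bound sieve}. Fix $0<\eps\le1$. If we remove $\omega(l)\le8$ classes modulo each prime $l\le N^\eps$ from an interval of length $N$, then $O_\eps(N\exp(-\sum_l\omega(l)/l))$ integers remain.

\begin{theorem}[{Gallagher \cite[Theorem 7]{Ga}; see \cite[Lemmas 4.1 and 4.3]{MV}}]\label{thm:gal}
There are absolute constants $c_1,c_2,c_3>0$ as follows. For large $Q$, at most one primitive character $\chi_1$ of conductor $q_1\le Q$ has a real zero $\beta>1-c_1/\log Q$ of its $L$-function. Such a character is real and nontrivial, and $1-\beta\gg q_1^{-1/2}(\log q_1)^{-2}$. If $\exp(\sqrt{\log x})\le Q\le x^{c_2}$ and $x/Q\le H\le x$, then
\[
\sum_\chi\Big|\sum_{x<p\le x+H}\chi(p)\log p-m(\chi)\Big|\ll H\exp\Big(-c_3\frac{\log x}{\log Q}\Big).
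\]
Here $\chi$ runs over the primitive characters of conductor at most $Q$, and $m(\chi)$ is $H$ for the trivial character, $-\int_x^{x+H}u^{\beta-1}du$ for $\chi_1$, and $0$ otherwise. If $\chi_1$ exists, the right side may be multiplied by $(1-\beta)\log x$.
\end{theorem}

We also use two standard facts. By Kneser's theorem \cite[Theorem 5.5]{TV}, if $0\in T\subseteq\Z/m\Z$ and $j\ge2m/|T|$, then the $j$-fold sumset of $T$ is the subgroup generated by $T$. By Iwaniec's bound for Jacobsthal's function \cite{Iw}, every interval of length $C(\log 2n)^2$ contains an integer coprime to $n$, where $C$ is absolute.

The next lemma is a bilinear covering statement of the type familiar from sum-product theory (compare \cite{HI}). For a set $W$ of integers, let $\Sigma_V(W)$ be the set of finite sums $\sum v_iw_i$ with $w_i\in W$, with integers $v_i\ge V$, and with $\sum v_i=15V$.

\begin{lemma}\label{lem:AP}
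Let $V$ be a large integer with $\max(\delta^{-10},(\log N)^2)\le V\le N$, where $0<\delta\le1$. If $W\subseteq\{n_0+rj:0\le j\le N\}$ and $|W|\ge\delta N$, then $\Sigma_V(W)$ contains an arithmetic progression with at least $5N$ terms and difference $rd$, for some integer $1\le d\le2/\delta$.
\end{lemma}

\begin{proof}
Since $\sum v_i$ is fixed, we may assume that $n_0=0$ and $r=1$. There are $w,w+d\in W$ with $1\le d\le2/\delta$. Let $W_1$ be a largest intersection of $W$ with a class modulo $d$, let $w_-$ and $w_+$ be its extreme elements, and write $w_+-w_-=dq$. Then $|W_1|\ge\delta N/d\ge\delta q$ and $q\ge\delta^2N/2-1$, so $q$ is large. Cutting $[w_-,w_+]$ into $20$ parts, we find $w_0\in W$ and $S\subseteq[0,q/20]$ with $w_0+dS\subseteq W$ and $|S|\ge\delta q/20$.

Choose independently and uniformly $s_1,\dots,s_4\in S$, an integer $0\le j<V$, and $v_1,\dots,v_4$ among the $\gg V/\log V$ primes in $[V,2V]$ that do not divide $q$. We claim that $\sum v_is_i+j$ takes every value modulo $q$. For $u$ modulo $q$, put
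\[
\nu(u)=\mathbb E_v\big|\mathbb E_s\,e(uvs/q)\big|^2\ge\big|\mathbb E_{v,s}\,e(uvs/q)\big|^2.
\]
By Fourier inversion it suffices to show that $\sum_{u\ne0}\nu(u)^2|\mathbb E_j e(uj/q)|<1$. Parseval's identity gives $\sum_u\nu(u)\le20/\delta$. If $u$ has additive order greater than $V^{1/4}$, then $uv$ takes each value $O(V^{3/4})$ times, so Parseval's identity also gives $\nu(u)\ll\delta^{-1}V^{-1/4}\log V$. These $u$ contribute $O(\delta^{-2}V^{-1/4}\log V)=o(1)$. There are at most $V^{1/2}$ other nonzero $u$, and each has $|\mathbb E_je(uj/q)|\le V^{-3/4}$. This proves the claim.

As $0\le\sum v_is_i+j\le Vq/2$, every integer $n\in[Vq/2,Vq]$ has the form $\sum v_is_i+j+j'q$ with $0\le j'\le V$. The element
\begin{multline*}
\sum_{i\le4}v_i(w_0+ds_i)+\Big(9V-\sum_{i\le4}v_i\Big)w_0\\
+(V+j)(w+d)+(2V-j)w+(V+j')w_++(2V-j')w_-
\end{multline*}
of $\Sigma_V(W)$ equals $dn$ plus a constant. Finally, $Vq/2\ge V\delta^2N/5\ge5N$.
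\end{proof}

\section{Golomb primes in arithmetic progressions: proof of Theorem~\ref{thm:linnik}}

As in \cite{Ag}, we sieve by the small Golomb primes and then bound the effect of the large ones, switching to the cofactor for the largest. The new difficulty is a possible exceptional zero.

Let $\eps\le1/200$ be a small absolute constant, put $c=\eps/4$, and apply Theorem~\ref{thm:gal} with $Q=Z^\eps$. If $\chi_1$ exists and $q_1\le Z^{\eps/2}$, let $p_Z$ be the largest prime factor of $q_1$. Otherwise let $p_Z$ be any prime greater than $Z^3$. The lower bound for $1-\beta$ forces $q_1\to\infty$, and $q_1$ is squarefree apart from a factor dividing $8$, so $p_Z\to\infty$.

If $p_Z\mid q$, only (i) is claimed, and we take $H=x$. In this case we replace $q$ by $\operatorname{lcm}(q,q_1)\le Z^{3\eps/4}$, and we lift $a$ so that $a\equiv-1$ modulo each new prime factor. The hypotheses on $(a,q)$ and $(a-1,q)$ are preserved. Call the case $p_Z\mid q$, $\chi_1(a)=1$ \emph{exceptional}. Put $\eta=(1-\beta)\log Z$ in the exceptional case and $\eta=1$ otherwise.

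\begin{lemma}\label{lem:upper}
Let $k\le x^{0.55}$ be a multiple of $q$, and let $n_0\equiv a\pmod q$ be coprime to $k$. For each prime $7\le l\le Z^\eps$, let $\Omega_l$ be a set of at most two classes modulo $l$, such that $l\nmid n_0+kj$ for $j\in\Omega_l$. The number of primes $n_0+kj\in(x,x+H]$ with $j\notin\Omega_l$ for every $l$ is
\[
\ll\frac{\eta H}{\phi(k)\log Z}\exp\Big(-\sum_l\frac{|\Omega_l|}l\Big).
\]
\end{lemma}

We first deduce the theorem from this lemma. Let $P$ be the product of the Golomb primes $g\le Z^{\eps^2}$ with $g\nmid qp_Z$, and put
\[
\sigma_0=\prod_{g\mid P}\Big(1-\frac1{g-1}\Big)\gg\sigma(q),\qquad T=\frac{\eta H\sigma_0}{\phi(q)\log Z}.
\]
Let $\mathcal S$ be the set of primes $p\in(x,x+H]$ with $p\equiv a\pmod q$ and $(p-1,P)=1$. It suffices to show that $|\mathcal S|\gg T$ and that $|\mathcal S\setminus\G|=o(T)$.

\subsection*{The lower bound}
Take the weights of Theorem~\ref{thm:FL} with $z=Z^{\eps^2}$ and $u=1/(4\eps)$, and consider the functions
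\[
F^\pm(n)=1_{n\equiv a\ (\mathrm{mod}\ q)}\sum_{d\mid n-1}\xi_d^\pm
\]
on $(\Z/qP\Z)^\times$. Both have mean $(1+O(e^{-u}))\sigma_0/\phi(q)$. Let $\mu$ be the mean of $F^-$, and expand $F^-=\sum_\chi c_\chi\chi$. Since $F^+\ge0$ and $F^+\ge F^-$, we have $|F^-|\le2F^+-F^-$. So $|c_\chi|\le2\mu$ for all $\chi$ if $\eps$ is small.

A character occurs in the expansion only if its conductor divides $qd$ for some $d\mid P$ with $d\le Z^{\eps/4}$. All these conductors are at most $Q$. If $p_Z\nmid q$, they are at most $Z^{\eps/2}$ and prime to $p_Z$, so $\chi_1$ does not occur. If $p_Z\mid q$, then $q_1\mid q$, and the coefficient of $\chi_1$ is $\chi_1(a)\mu$.

Outside the exceptional case, Theorem~\ref{thm:gal} therefore gives $\sum_{x<p\le x+H}F^-(p)\log p\ge\mu H(1-O(e^{-c_3/\eps}))$. In the exceptional case, put $\tau=(1-\beta)\log x\le2c_1/\eps$. The same sum is then at least
\[
\mu H\big(1-e^{-\tau}-O(\tau e^{-c_3/\eps})\big)\ge\mu H\tau\Big(\frac1{1+2c_1/\eps}-O(e^{-c_3/\eps})\Big).
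\]
We now fix $\eps$ small enough. In both cases $|\mathcal S|\gg T$.

\subsection*{The remaining Golomb primes}
If $p\in\mathcal S\setminus\G$, then some Golomb prime $g$ divides $p-1$. Now $g\nmid P$, and $g\nmid q$ because $(a-1,q)$ is Golomb-prime-free. Hence $g=p_Z$ or $g>Z^{\eps^2}$.

For such a $g\le\sqrt x$, apply Lemma~\ref{lem:upper} with $k=qg$, excluding $p\equiv1\pmod l$ for $l\mid P$. This gives $O(T/g)$ primes $p$. By \eqref{eq:sums} and $p_Z\to\infty$, the sum over $g$ is $o(T)$.

Suppose that $g>\sqrt x$. Put $D=(a-1,q)$ and $q'=q/D$. Then $p=1+Dmg$, where $Dm\le2\sqrt x$ and $(m,q'P)=1$. For fixed $m$, the prime $g$ lies in a single class modulo $q'$. Writing $g=f+q'j$ gives $p=n_0+kj$ with $k=qm$. For $l\nmid q'$ we exclude the class of $j$ with $g\equiv0\pmod l$. For $l\in\G$ with $l\nmid q'(Dm+1)$ we also exclude the class with $g\equiv1\pmod l$. Neither class makes $p$ divisible by $l$.

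The primes $l>\log Z$ dividing $q'(Dm+1)$ have reciprocal sum $O(1)$. So \eqref{eq:sums} shows that $\exp(-\sum|\Omega_l|/l)=o(\psi(q')/\log Z)$, uniformly in $m$. By Lemma~\ref{lem:upper} and $\phi(qm)\ge\phi(q)\phi(m)$, the number of these $p$ is
\[
o\bigg(\frac{\eta H\psi(q')}{\phi(q)(\log Z)^2}\sum_{m\le x,\ (m,q'P)=1}\frac1{\phi(m)}\bigg).
\]
The last sum is $\ll\prod_{l\le x,\,l\nmid q'P}(1+1/l)\ll\sigma_0\log Z/\psi(q')$, so this is $o(T)$. Theorem~\ref{thm:linnik} follows.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Outside the exceptional case this is the upper bound sieve, where we also remove the class with $l\mid n_0+kj$ for $l\nmid k$. In the exceptional case we follow Heath-Brown \cite{HB} and Friedlander and Iwaniec \cite[Chapter 24]{FI} in sieving the nonnegative function $\rho=1*\chi$, where $\chi=\chi_1$. It equals $2$ at each prime that we count. Fix a smooth $\Phi\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. We first show that if $q_1\mid k$, $k\le x^{0.6}$, $(n_0,k)=1$ and $\chi(n_0)=1$, then
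\begin{equation}\label{eq:rho}
\sum_{n\equiv n_0\ (\mathrm{mod}\ k)}\rho(n)\Phi(n/x)=\frac xk\bigg(2L(1,\chi)\prod_{l\mid k}\Big(1-\frac{\chi(l)}l\Big)\int\Phi+O(x^{-0.08})\bigg).
\end{equation}

Fix a smooth $\Psi$ on $(0,\infty)$ with $\Psi(t)+\Psi(1/t)=1$ and $\Psi(t)=0$ for $t\ge2$. If $\chi(n)=1$, then $\rho(n)=2\sum_{uv=n}\chi(u)\Psi(u/v)$ by symmetry. Poisson summation in $v$ turns the left side of \eqref{eq:rho} into
\[
\frac{2x}k\sum_{m\in\Z}\ \sum_{(u,k)=1}\frac{\chi(u)}u\,e\Big(\frac{mn_0\bar u}k\Big)G(u,m),\qquad
G(u,m)=\int\Psi\Big(\frac{u^2}{xt}\Big)\Phi(t)\,e\Big(-\frac{mxt}{ku}\Big)dt.
\]
Here $G=0$ for $u>3\sqrt x$, and both $G$ and $u\,\partial G/\partial u$ are $O_A((1+|m|x/(ku))^{-A})$. Also $G(u,0)=\int\Phi$ for $u\le\sqrt x/2$. The partial sums of $\chi(u)1_{(u,k)=1}$ are $O(q_1x^{o(1)})$, so $m=0$ gives the main term of \eqref{eq:rho} with an acceptable error.

For $m\ne0$, the terms with $u<|m|x^{0.999}/k$ are negligible. In the others we have $|m|\le x$, $u/k\ll x^{0.001}$ and $x/(ku)\le x^{0.001}/|m|$. Expanding $\chi$ in additive characters, completing the sum and using Weil's bound for Kloosterman sums, we get
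\[
\sum_{u\le U,\ (u,k)=1}\chi(u)e(mn_0\bar u/k)\ll q_1(1+U/k)(m,k)^{1/2}k^{1/2}x^{o(1)}.
\]
By partial summation, the terms with $m\ne0$ contribute $O(q_1k^{1/2}x^{0.003})=O(x^{0.92}/k)$. This proves \eqref{eq:rho}.

Now weight $j$ by $\rho(n)\Phi(n/x)$, where $n=n_0+kj$. We apply \eqref{eq:rho} to the moduli $kd$ with $d\le Z^{2\eps}$ squarefree, treating a class with $l\mid n$ as the complement of the other classes modulo $l$. It shows that the classes of $j$ have multiplicative densities. If $l\mid k$, each class modulo $l$ has density $1/l$. If $l\nmid k$, each class with $l\nmid n$ has density $(1-\chi(l)/l)/l$. Thus, on removing $\Omega_l$ and the class with $l\mid n$, the surviving density is
\[
1-\frac{|\Omega_l|}l\quad(l\mid k),\qquad \Big(1-\frac{\chi(l)}l\Big)\Big(1-\frac{1+|\Omega_l|}l\Big)\quad(l\nmid k).
\]
The sieve remainder for the modulus $d$ is $O(d^3x^{0.92}/k)$. Theorem~\ref{thm:FL}, with $z=Z^\eps$ and $u=2$, bounds our count by
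\[
\ll\frac x{\phi(k)}L(1,\chi)\prod_{l\le x}\Big(1-\frac1l\Big)\Big(1-\frac{\chi(l)}l\Big)\exp\Big(-\sum_l\frac{|\Omega_l|}l\Big)+\frac{x^{0.96}}k.
\]
The last term is acceptable, since $1-\beta\gg1/q_1$. It remains to show that $L(1,\chi)$ times the product over $l\le x$ is $O(1-\beta)$. The hyperbola method gives $\sum_{n\le t}\rho(n)=L(1,\chi)t+O(q_1\sqrt t)$. By partial summation and $\zeta(\beta)L(\beta,\chi)=0$,
\[
1\le\sum_{n\le x}\frac{\rho(n)}{n^\beta}=\frac{L(1,\chi)x^{1-\beta}}{1-\beta}+O(q_1x^{1/2-\beta}).
\]
The error is $o(1)$. Hence $L(1,\chi)/(1-\beta)\ll\sum_{n\le x}\rho(n)/n\le\prod_{l\le x}(1-1/l)^{-1}(1-\chi(l)/l)^{-1}$, as required.
\end{proof}

\section{Fractions with small numerators}\label{sec:small}

Given $V$, $Z$ and $C_0$, call a positive integer $n$ \emph{good} if the following holds. For every integer $v\in[V,2V]$ and every set $\mathcal E$ of at most $\lambda$ primes, we have $v/n=\sum_{g\in B}1/(g-h)$ for some $B\subseteq(\G\cap(Z,Z^2])\setminus\mathcal E$ with $|B|\le C_0$.

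\begin{proposition}\label{prop:small}
Fix an integer $\kappa\ge20$. There are $c_0,C_0>0$, depending only on $h$ and $\kappa$, with the following property. Let $Y$ be large, $V=\lambda^\kappa$ and $Y\le Z\le\exp(\lambda^3)$, and let $\cZ$ be the set of admissible integers in $(Z,2Z]$. There is a positive integer $M\le Z^{c/2}$ such that, for every admissible $D\le Z^{c/2}$ with $p_Z\nmid D$, the number $zDM$ is good for at least $c_0|\cZ|$ elements $z\in\cZ$.
\end{proposition}

\begin{proof}
Implied constants depend only on $h$ and $\kappa$. Let $M_0\le16^\lambda$ be the square of the product of the admissible primes $l\le\lambda$ other than $p_Z$. Let $\cV$ be the set of squarefree divisors $v\le V$ of $M_0$ whose prime factors all exceed $\lambda^{1/3}$. Then $|\cV|\gg V/\log\lambda$. To see this, multiply $2\kappa-1$ distinct primes from $[\lambda^{1/2-1/(6\kappa)},\lambda^{1/2}]$ by one further prime that brings the product into $(V/2,V]$, using only primes that are $1$ modulo $3$.

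For $z\in\cZ$, put
\[
\cV_z=\{v\in\cV: zDM_0/v+h\in\G\}.
\]
For $v\in\cV_z$, the fraction $v/(zDM_0)$ equals $1/(g-h)$ with $g\in\G\cap(Z,Z^2]$. We shall show that $\cV_z$ is often an additive basis for an interval. Put $\delta=\psi(DM_0)/\log Z$ and $\sigma=\sigma(DM_0)$, and let
\[
(Z^*,\tau)=(Z,\delta\sigma)\quad\text{if }h\ne1,\qquad (Z^*,\tau)=(Z\sigma,\delta)\quad\text{if }h=1.
\]
Then $|\cZ|\ll Z^*$, by the upper bound sieve when $h=1$. By \eqref{eq:sums}, the quantity $\mu=\tau V/\log\lambda$ is at least $V\lambda^{-5}$.

For $v\in\cV$, the modulus $q=DM_0/v$ has the same prime factors as $DM_0$. Theorem~\ref{thm:linnik}(ii), with $x=Zq+h$ and $H=x/2$, shows that $v\in\cV_z$ for $\gg Z\delta\sigma=Z^*\tau$ integers $z\in(Z,2Z]$. These $z$ are admissible, as each divides some $g-h$. Thus
\begin{equation}\label{eq:first}
\sum_{z\in\cZ}|\cV_z|\gg Z^*\mu.
\end{equation}

Next let $v_1,\dots,v_4\in\cV$ be distinct, and put $\Delta=\prod_{i<j}(v_i-v_j)$. We claim that
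\begin{equation}\label{eq:four}
\#\{z\in\cZ:v_1,\dots,v_4\in\cV_z\}\ll Z^*\tau^4\psi(\Delta)^5.
\end{equation}
For a prime $l\le\sqrt Z$ with $l\nmid DM_0$, the residue of $-zDM_0$ must avoid the classes $hv_i$, and also the classes $(h-1)v_i$ if $l\in\G$. If $h=1$ and $l\nmid\Delta$, this gives four classes, or five if $l\in\G$, and the upper bound sieve gives \eqref{eq:four}. If $h\ne1$, only $O(1)$ primes $l\le\lambda$ fail to divide $M_0$. For $l>\lambda$ the eight classes are distinct unless $l$ divides $\Delta$ or some $hv_i-(h-1)v_j$. These integers are nonzero, because the $v_i$ have no small prime factors, and they have $O(1)$ prime factors greater than $\lambda$. So the sieve gives $O(Z\delta^4\sigma^4)$, and \eqref{eq:four} holds again.

Let $E_z$ be the number of solutions of $v_1+v_2=v_3+v_4$ in $\cV_z$. A solution in distinct elements of $\cV$ has the form $(v,v+i+j,v+i,v+j)$, and then $\psi(\Delta)=\psi(ij(i^2-j^2))$. For given $i,j$, sieving by the primes up to $\lambda^{1/3}$ leaves $O(V(\log\lambda)^{-4}\psi(\Delta)^4)$ values of $v$. By H\"older's inequality and $\sum_{n\le2V}\psi(n)^{36}\ll V$, the sum of $\psi(\Delta)^9$ over $i,j$ is $O(V^2)$. There are only $O(V^2)=O(\mu^4/V)$ solutions with a repeated entry. Hence
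\begin{equation}\label{eq:energy}
\sum_{z\in\cZ}E_z\ll Z^*\mu^4/V.
\end{equation}

Since $|\cV_z|^4\le2VE_z$, it follows from \eqref{eq:first}, \eqref{eq:energy} and H\"older's inequality that $|\cV_z|\gg\mu$ for $\gg Z^*$ values of $z$. By Markov's inequality, $\gg Z^*\gg|\cZ|$ of these also have $E_z\ll\mu^4/V$. Fix such a $z$.

Let $T\subseteq[1,2V]$ be the set of integers with at least $5\lambda$ representations $v+v'$, where $v,v'\in\cV_z$. Other sums account for at most $10\lambda V=o(\mu^2)$ pairs, so $|T|\gg\mu^4/E_z\gg V$ by the Cauchy--Schwarz inequality. Thus $d=\gcd T\ll1$ and $m=\max T\asymp V$. Apply Kneser's theorem modulo $m$ and then add copies of $m$. This shows that every multiple $n$ of $d$ with $n/V$ sufficiently large is a sum of $O(n/V)$ elements of $T$.

Each element of $T$ is a sum of two distinct elements of $\cV_z$ outside any given set of size $2\lambda$. Moreover, the elements of $\cV_z$ are coprime to $d$, and $\gg\mu$ of them lie in one class modulo $d$. Fewer than $d$ of these can therefore correct any residue modulo $d$. So, for a large enough admissible prime $C_1\ll1$, every integer in $[C_1V,2C_1V]$ is a sum of $O(1)$ distinct elements of $\cV_z$ outside any given set of size $\lambda$. For large $Y$ we have $C_1\mid M_0$. With $M=M_0/C_1$, we have $v/(zDM)=C_1v/(zDM_0)$, and so $zDM$ is good.
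\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following combinatorial statement is proved in Appendix~\ref{app}. In it, $\cP$ consists of all primes $l\equiv1\pmod3$ with at most $|h|+1$ exceptions.

\begin{proposition}\label{prop:main}
For every $c_0\in(0,1]$ there is an integer $\Gamma_0$ with the following property. Fix positive integers $\alpha$ and $t$, let $Y$ be large, and put $\kappa=10\alpha+1080$ and $V=\lambda^\kappa$. Let $\cZ$ and $\cN$ be sets of positive integers, with $\cZ$ finite and nonempty. Suppose that
\begin{equation}\label{eq:hyp}
\#\{z\in\cZ:zd\in\cN\}\ge c_0|\cZ|
\end{equation}
for every $d\le Y^{\Gamma_0}$ whose prime factors lie in $\cP$. Let $\cL_0\subseteq\cP\cap(Y,2Y]$ with $|\cL_0|\ge Y\lambda^{-\alpha}$.

Then there are $z\in\cZ$, a set $\cL\subseteq\cL_0$ with $|\cL|\ge Y\lambda^{-2\kappa}$, and an interval $J\subseteq(0,1/z)$ of length at least $Y^{-\Gamma_0}/z$, such that the following holds. If $\Lambda$ is a product of $t$ distinct primes of $\cL$, then every element of $J\cap(z\Lambda)^{-1}\Z$ is a sum of $O_{c_0,t}(\log\lambda)$ fractions $v/n$, not necessarily distinct, with $n\in\cN$ and $v$ an integer in $[V,2V]$.
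\end{proposition}

\begin{lemma}\label{lem:cluster}
For each positive integer $\alpha$ there are integers $\alpha'$ and $\Gamma(\alpha)\ge2$, depending only on $\alpha$ and $h$, as follows. Fix $t\ge1$ and let $Y$ be large. Let $D$ be admissible, with $(DY)^{\Gamma(\alpha)}\le Z\le\exp(\lambda^3)$ and $p_Z\nmid D$. Let $\cL_0$ be a set of at least $Y\lambda^{-\alpha}$ primes in $(Y,2Y]$ that are $1$ modulo $3$.

Then there are $\cL\subseteq\cL_0$ with $|\cL|\ge Y\lambda^{-\alpha'}$, and an interval $J\subseteq(0,1/Z)$ of length at least $Z^{-2}$, with the following property. If $\Lambda$ is a product of $t$ distinct primes of $\cL$, then every element of $J\cap(D\Lambda)^{-1}\Z$ is a sum of $O_{\alpha,t}(\log\log Y)$ distinct fractions $1/(g-h)$ with $Z<g\le Z^2$. The primes $g$ can be chosen to avoid any given set of at most $\lambda/2$ primes.
\end{lemma}

\begin{proof}
Put $\kappa=10(\alpha+1)+1080$. Take $c_0,C_0,\cZ,M$ from Proposition~\ref{prop:small}, let $\Gamma_0$ correspond to $c_0$, and choose $\Gamma(\alpha)\ge2\Gamma_0/c$. Let $\cP$ be the set of primes $l\equiv1\pmod3$ with $l\nmid hp_Z$, and let $\cN$ be the set of good integers. Proposition~\ref{prop:small}, applied to each $Dd$, verifies \eqref{eq:hyp} for the set $\{zDM:z\in\cZ\}$. Now apply Proposition~\ref{prop:main} to this set, with $\alpha+1$ and $\cL_0\setminus\{p_Z\}$. The interval has length at least $Y^{-\Gamma_0}/(2ZDM)\ge Z^{-2}$. We expand the fractions $v/n$ one at a time, avoiding the given primes and the $O(\log\lambda)$ primes already used.
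\end{proof}

We now treat small rationals.

\begin{proposition}\label{prop:smallr}
There is $r_0>0$, depending only on $h$, such that every rational $r\in(0,r_0]$ with admissible denominator $b$ is a sum of $O(\log\log b)$ distinct fractions $1/(g-h)$ with $|h|<g\le b^{O(1)}$.
\end{proposition}

\begin{proof}
Put $Y=b$, which is large because $b\ge1/r_0$. Let $Z_1=Y^{\Gamma(3)}$ and $Z_2=Y^{\Gamma_2}$, and put $t=2\Gamma_2+1$. Here $\Gamma_2\ge3\Gamma(3)$ is an integer, depending only on $h$, which is specified in Step 3.

Apply Lemma~\ref{lem:cluster} with $\alpha=3$, $D=1$ and $Z=Z_1$, taking for $\cL_0$ all primes in $(Y,2Y]$ that are $1$ modulo $3$. We obtain a set $\cL_1$ with $|\cL_1|\ge Y\lambda^{-\alpha_1}$, where $\alpha_1$ depends only on $h$, and an interval $J_1$. Let $\xi$ be the midpoint of $J_1$. Then $0<\xi<1/Z_1<r$.

\emph{Step 1: greedy approximation.} Let $0<\eta\le r_0$. Theorem~\ref{thm:linnik}(ii), with $q=1$ and $Z=x=\eta^{-1}+h$, gives a Golomb prime with $\eta^{-1}<g-h\le\eta^{-1}+2\eta^{c-1}$. Then
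\[
0<\eta-\frac1{g-h}\le2\eta^{1+c}\le\eta^{1+c/2}<\frac1{g-h}.
\]
Starting from $\eta=r-\xi$, repeat this until $\eta\le Z_1^{-3}$. The primes used are increasing and at most $3Z_1^3$. As $\log(1/\eta)$ grows geometrically, there are $O(\log\log Y)$ of them, and $\prod(g-h)\le Z_1^{O(1)}$. Subtracting these fractions from $r$ leaves a rational $r_1\in[\xi,\xi+Z_1^{-3}]$ with admissible denominator $D_1\le Y^{O(1)}$.

\emph{Step 2: removing the exceptional prime.} Put $p=p_{Z_2}$. If $p\nmid D_1$, let $r_2=r_1$. Otherwise write $r_1=a_1/(p^\nu D')$ in lowest terms with $p\nmid D'$, and choose $m_0$ with $a_1m_0\equiv D'\pmod{p^\nu}$. Since $p$ is admissible, Theorem~\ref{thm:linnik}(i), with $Z=x=\max(D_1^{2/c},Z_1^4)$, gives a Golomb prime $g\in(x,2x]$ with $g\equiv h+p^\nu m_0\pmod{p^{2\nu}}$. Write $g-h=p^\nu m$. Then $p\nmid m$, and
\[
r_2=r_1-\frac1{g-h}=\frac{a_1m-D'}{p^\nu D'm}
\]
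has denominator dividing $D'm$. In both cases $|r_2-\xi|\le Z_1^{-3}$, and $r_2$ has an admissible denominator $D\le Y^{\Gamma_1}$ with $p_{Z_2}\nmid D$. The exponent $\Gamma_1$ depends only on $h$. In particular it does not depend on $\Gamma_2$ or $t$.

\emph{Step 3: the two progressions.} We may therefore fix $\Gamma_2\ge(\Gamma_1+1)\Gamma(\alpha_1)$ at the outset. Apply Lemma~\ref{lem:cluster} with $\alpha_1$, $D$, $Z_2$ and $\cL_1$, obtaining $\cL_2\subseteq\cL_1$ and $J_2$. Let $\Lambda$ be a product of $t$ distinct primes of $\cL_2$. Since $1/\Lambda<Z_2^{-2}$, there is $\xi_2\in J_2$ such that $\xi_1=r_2-\xi_2\in\Lambda^{-1}\Z$. Then $\xi_2\in(D\Lambda)^{-1}\Z$. Also $|\xi_1-\xi|\le Z_1^{-3}+Z_2^{-1}\le2Z_1^{-3}$, so $\xi_1\in J_1$. By Lemma~\ref{lem:cluster}, both $\xi_1$ and $\xi_2$ are sums of $O(\log\log Y)$ distinct fractions $1/(g-h)$ with $g\le Z_2^2$. In each case we can avoid all the primes used earlier.
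\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtract $\sum_{i\le K}1/(g_i-h)$ from $a/b$. The remainder $r$ satisfies $0\le r<1/(g_{K+1}-h)\le1$. If $r>r_0$, then $g_{K+1}<y_0:=1/r_0+|h|$. In this case we go on to subtract $1/(g-h)$ for the Golomb primes $g>y_0$ in increasing order, for as long as the remainder stays nonnegative. By \eqref{eq:sums} this takes $O(1)$ steps, with primes of size $O(1)$.

In either case the final remainder is at most $r_0$ and has an admissible denominator of size $O(X)$. It is also less than $1/(g^*-h)$, for some Golomb prime $g^*>y$ that exceeds all those used so far. If the remainder is not zero, we apply Proposition~\ref{prop:smallr} to it. Every new term is at most the remainder, so every new prime exceeds $g^*$.
\end{proof}

\begin{remark}\label{rem:all}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} also hold with all primes in place of the Golomb primes, if admissible is taken to mean $(b,h)=1$. In that setting Theorem~\ref{thm:linnik}, with $\sigma=1$, is the lower bound for $|\mathcal S|$ with $P=1$. In Proposition~\ref{prop:small} one takes $(Z^*,\tau)=(Z,\delta)$ and removes only the classes $hv_i$. The rest of the proof is unchanged.
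\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:main}}\label{app}

Implied constants may depend on $c_0$, $\alpha$ and $t$. Put $w=\lceil240/c_0\rceil$ and $k=\lfloor\eps\log\lambda\rfloor$, where $\eps=\eps(c_0)>0$ is so small that
\begin{equation}\label{eq:eps}
(c_0/4)\,2^{-wk}(c_0/2)^{60k}\ge2/\lambda
\end{equation}
for large $Y$. Put $s=\lceil e^{1/\eps}\rceil$, $\Gamma_0=s+3w+3$ and $U=\lfloor Y^{0.9}\rfloor$.

\subsection{A set of digits}
Let $F=\lceil Y^{1/(10k)}\rceil$ and $m=\lfloor\log Y/(6\log\lambda)\rfloor$. Let $L_1\le Y^{s/2}$ be a product of $sm$ distinct primes of $\cP$ below $\lambda^3$. The products of $m$ of these primes are at most $Y^{1/2}$, and there are at least $s^m\ge F$ of them. Let $\cF$ consist of $F$ such products.

The nonzero differences of elements of $\cF$ have at most $F^2\log Y$ prime factors in all. So there is $A\in\cP$ with $A\le F^3$ such that the elements of $\cF$ are distinct modulo $A$. For any set of positions $i$ in $[0,k)$, a sum $\sum_if_iA^i$ with $f_i\in\cF$ therefore determines its digits $f_i$. Each such sum is at most $Y^{1/2}F^{3k}<U$.

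\subsection{Many available vectors}
Choose independently and uniformly $z\in\cZ$, $\ell\in\cL_0$ and $x_1,\dots,x_w\in\cP\cap(Y^2,2Y^2]$. Put $\bx=(x_1,\dots,x_w)$ and $L=A^kL_1x_1\cdots x_w$, so that $\ell L\le Y^{\Gamma_0}$. Call a divisor $e$ of $L$ \emph{available} if $z\ell L/e\in\cN$. By \eqref{eq:hyp}, each $x_jA^if$, with $1\le j\le w$, $0\le i<k$ and $f\in\cF$, is available with probability at least $c_0$.

Call a pair $(j,i)$ \emph{rich} if $x_jA^if$ is available for at least $c_0F/2$ digits $f$. Each pair is rich with probability at least $c_0/2$. So with probability at least $c_0/4$ there are at least $c_0wk/4\ge60k$ rich pairs. Hence some fixed set $I$ of $60k$ pairs is entirely rich with probability at least $(c_0/4)2^{-wk}$.

To each family of digits $(f_{ji})\in\cF^I$ we attach the vector $\bu\in[0,U)^w$ with
\[
u_j=\sum_{i:\,(j,i)\in I}f_{ji}A^i.
\]
This gives $F^{60k}\ge Y^6$ distinct vectors. Call $\bu$ \emph{available} if all $60k$ summands $x_jA^if_{ji}$ of $\bx\cdot\bu$ are available. By \eqref{eq:eps}, a random one of these vectors is available with probability at least $2/\lambda$. So at least $Y^6/\lambda$ of them are each available with probability at least $1/\lambda$.

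Among these we keep the vectors with the most popular digit $f_0$ at one fixed position $(j_0,i_0)\in I$. As $F=Y^{o(1)}$, they form a set $\cW_0$ with $|\cW_0|\ge Y^{5.9}$. The divisor $e_0=x_{j_0}A^{i_0}f_0$ is available whenever some vector of $\cW_0$ is.

\subsection{Projection to a dense subset of a progression}
A \emph{cube of side $H$} is a set $\mathbf a+r\{0,\dots,H-1\}^w$, with $\mathbf a\in\Z^w$ and positive integers $r,H$. Choose a cube $\mathcal C$ that maximises $|\cW_0\cap\mathcal C|/H^3$, and put $\cW=\cW_0\cap\mathcal C$. From now on $\mathbf a,r,H$ refer to this cube. Comparison with $[0,U)^w$ gives $|\cW|\ge H^3Y^3$. We may take $\mathbf a$ to be the coordinatewise minimum of $\cW$, and then $\mathbf a\in[0,U)^w$ and $r,H\le U$. By maximality, any cube of side $H'$ contains at most $(H'/H)^3|\cW|$ points of $\cW$.

For distinct $\bu,\bu'\in\cW$, write $\bu'-\bu=rn\by$, where $n\ge1$ and $\by$ is a primitive integer vector. Let $\|\by\|$ be the maximum norm, so that $n\|\by\|<H$. For given $\bu$, $n$ and $G$, the $\bu'$ with $G\le\|\by\|<2G$ lie in a cube of side $4G$. Summing over $n$ and over powers of two $G\le H/n$, we get
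\begin{equation}\label{eq:frost}
\sum_{\bu'\ne\bu}\frac1{\|\by\|}\ll|\cW|\sum_n\sum_{G\le H/n}\frac{G^2}{H^3}\ll\frac{|\cW|}H.
\end{equation}

Next, for such a vector $\by$ we have
\begin{equation}\label{eq:orth}
\mathbb P(\bx\cdot\by=0)\ll\frac{\lambda^3}{Y^2\|\by\|}.
\end{equation}
Indeed, suppose that $|y_1|=\|\by\|$. The congruence $\sum_{j\ge2}x_jy_j\equiv0\pmod{y_1}$ has $|y_1|^{w-2}$ solutions modulo $y_1$. By the Brun--Titchmarsh inequality, each has probability $\ll(\log\lambda/|y_1|)^{w-1}$. The equation then determines $x_1$, and any given value of $x_1$ has probability $O(\lambda^2/Y^2)$.

Put $N=2wY^2H$, so that $Y^2\le N\le Y^3$ and $N\le|\cW|$. By \eqref{eq:frost} and \eqref{eq:orth}, the expected number of pairs in $\cW^2$ with $\bx\cdot\bu=\bx\cdot\bu'$ is $O(\lambda^3|\cW|^2/N)$. This number of pairs is therefore at most $\lambda^5|\cW|^2/N$, except with probability $O(\lambda^{-2})$. On the other hand, with probability at least $1/(2\lambda)$, at least $|\cW|/(2\lambda)$ vectors of $\cW$ are available. By the Cauchy--Schwarz inequality, with probability at least $1/(3\lambda)$ the set
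\[
W_\ell=\{\bx\cdot\bu:\bu\in\cW\text{ available}\}
\]
has at least $\lambda^{-8}N$ elements. We now fix $z$ and $\bx$ so that this holds for at least $|\cL_0|/(3\lambda)$ primes $\ell$, and we discard the other $\ell$. Note that $W_\ell\subseteq\{n_0+rj:0\le j\le N\}$, where $0\le n_0=\bx\cdot\mathbf a\ll Y^2U$. Also $e_0\ll Y^2U$.

\subsection{A progression for each prime}
Let $V_1=\lambda^{80}$. By Lemma~\ref{lem:AP}, each $\Sigma_{V_1}(W_\ell)$ contains a progression with at least $5N$ terms and difference $rd_\ell$, where $d_\ell\le2\lambda^8$. Its terms are congruent to $15V_1n_0$ modulo $r$. By the pigeonhole principle there is a set $\cL_1$ with $|\cL_1|\ge Y\lambda^{-\alpha-18}$ on which these progressions have a common difference $\rho\le2\lambda^8U$ and lie in a common class $n_1$ modulo $\rho$.

Put $\gamma=\gcd(n_1,e_0,\rho)$. It divides $e_0$, and hence $L$. Each prime factor of $\rho/\gamma$ divides $(n_1+ve_0)/\gamma$ for at most one class of $v$. So Iwaniec's bound gives $v_0\in[V_1,2V_1]$ with $(n_1+v_0e_0,\rho)=\gamma$. For $\ell\in\cL_1$, let $P_\ell$ be our progression translated by $v_0e_0$. It has the following properties.
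\begin{enumerate}
\item[(a)] Each element of $P_\ell$ is a sum $\sum ve$, where the divisors $e$ are available for $\ell$, the $v\ge V_1$ are integers, and $\sum v\ll kV_1$.
\item[(b)] The set $P_\ell/\gamma$ is a progression of integers with difference $\rho'=\rho/\gamma<Y$. It lies in a reduced class modulo $\rho'$ that does not depend on $\ell$.
\item[(c)] We have $P_\ell\subseteq[R_0,R]$, where $R_0=15V_1n_0+v_0e_0$, $\Delta=15V_1\rho N$ and $R=R_0+\Delta$.
\end{enumerate}
Since $R_0\ll V_1Y^2U$, we have $R\rho/\Delta\ll U+\rho\ll Y$. Also $R\le Y^5$.

\subsection{Division by \texorpdfstring{$\ell$}{l}}
Put $N'=R/(\gamma Y)$, so that $N'\ge\rho'Y$, and let
\[
W'=\{n\in\Z:\gamma\ell n\in P_\ell\text{ for some }\ell\in\cL_1\}\subseteq[1,N'].
\]
By (b), each $\ell\in\cL_1$ contributes a progression with difference $\rho'$ and at least $N/Y$ terms, all coprime to $\rho'$.

Conversely, fix $n\in W'$. By (b), the primes $\ell$ that contribute $n$ lie in one class modulo $\rho'$. By (c) we have $\gamma n\ge R_0/(2Y)$, and these primes lie in an interval of length at most
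\[
\min\Big(Y,\frac\Delta{\gamma n}\Big)\le\min\Big(Y,\frac{2Y\Delta}{R_0}\Big)\le\frac{4Y\Delta}R.
\]
Their number is therefore at most $1+4Y\Delta\gamma/(R\rho)\ll Y\Delta\gamma/(R\rho)$. It follows that
\[
|W'|\gg|\cL_1|\cdot\frac NY\cdot\frac{R\rho}{Y\Delta\gamma}=\frac{|\cL_1|}{15V_1Y}N',
\]
and so $|W'|\ge\lambda^{-\alpha-100}N'$.

\subsection{An interval of integers}
Let $V_2=\lambda^{10\alpha+1000}$, so that $V_1V_2=V$. By Lemma~\ref{lem:AP}, the set $\Sigma_{V_2}(W')$ contains a progression with at least $5N'$ terms and difference $d'\le2\lambda^{\alpha+100}$. Now $W'$ contains a progression of at least $Y$ terms that are coprime to its difference, so it contains an element $n_2$ coprime to $d'$.

The translates of our progression by $vn_2$, for $V_2\le v<V_2+d'$, meet every class modulo $d'$. Their first terms differ by at most $(d'-1)N'$, and each has span at least $d'(5N'-1)$. Their union therefore contains all integers in an interval $[\theta_0,\theta_0+3N']$, with $0<\theta_0\le17V_2N'$. Each of these integers is a sum $\sum v'n$ with $n\in W'$, integers $v'\ge V_2$, and $\sum v'\le17V_2$.

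\subsection{Completion of the proof}
For $\ell\in\cL_1$, consider the numbers $V_2n/(\gamma\ell)$, where $n$ runs over the first $\ell$ terms of $P_\ell$. Since $\ell\nmid V_2\rho'$, they represent every class in $\ell^{-1}\Z/\Z$. They lie in $(0,V_2N']$, within an interval of length $V_2\rho'\le N'/(2t)$. By the pigeonhole principle, there are $\theta\in[0,V_2N']$ and $\cL\subseteq\cL_1$, with
\[
|\cL|\ge\frac{|\cL_1|}{2tV_2}\ge Y\lambda^{-2\kappa},
\]
such that for $\ell\in\cL$ all these numbers lie in $[\theta,\theta+N'/t]$. Put
\[
J_0=[\theta_0+t\theta+N',\ \theta_0+t\theta+3N'],\qquad J=\frac\gamma{zL}J_0.
\]
The length of $J$ is at least $1/(zL)\ge Y^{-\Gamma_0}/z$. Also $J\subseteq(0,1/z)$, because $\gamma N'\le Y^4$ and $L\ge Y^{2w}$.

Let $\Lambda=\ell_1\cdots\ell_t$ be a product of distinct primes of $\cL$, and let $\xi\in J\cap(z\Lambda)^{-1}\Z$. Since $\gamma\mid L$, the number $\xi'=\xi zL/\gamma$ lies in $J_0\cap\Lambda^{-1}\Z$. By the Chinese remainder theorem, we can subtract from $\xi'$ one of the above numbers for each $\ell_i$ so that the result is an integer. This integer lies in $[\theta_0,\theta_0+3N']$. Altogether, $\gamma\xi'$ is a sum of terms $v'n/\ell$, with $\ell\in\cL_1$, $n\in P_\ell$, integers $v'\ge V_2$, and $\sum v'\le(17+t)V_2$. Expanding each $n$ by (a), we obtain
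\[
\xi=\sum\frac{vv'}{z\ell L/e},\qquad z\ell L/e\in\cN,\qquad vv'\ge V,\qquad\sum vv'\ll kV.
\]
Each numerator $vv'$ is a sum of at most $vv'/V$ integers in $[V,2V]$. Hence $\xi$ is a sum of $O(k)=O(\log\lambda)$ fractions of the required form. \qed

\begin{thebibliography}{99}
\bibitem{Ag} R. Agrawal, \emph{Unit fraction representations using shifted Golomb primes}, arXiv:2611.06798 (2026).
\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. 139 (1994), 703--722.
\bibitem{Bl1} T. F. Bloom, \emph{On a density conjecture about unit fractions}, J. Eur. Math. Soc. 27 (2025), 4563--4589.
\bibitem{Bl2} T. F. Bloom, \emph{Unit fractions with shifted prime denominators}, arXiv:2305.02689.
\bibitem{BvD} T. F. Bloom and W. van Doorn, \emph{Optimal bounds for the length and number of unit fraction representations}, arXiv:2611.33241 (2026).
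\bibitem{Cr} E. S. Croot, \emph{On a coloring conjecture about unit fractions}, Ann. of Math. 157 (2003), 545--556.
\bibitem{Er50} P. Erd\H{o}s, \emph{On a Diophantine equation} (in Hungarian), Mat. Lapok 1 (1950), 192--210.
\bibitem{Er61} P. Erd\H{o}s, \emph{On a problem of S. Golomb}, J. Austral. Math. Soc. 2 (1961), 1--8.
\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem{Go} S. W. Golomb, \emph{Sets of primes with intermediate density}, Math. Scand. 3 (1955), 264--274.
\bibitem{HI} D. Hart and A. Iosevich, \emph{Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. 464 (2008), 129--135.
\bibitem{HB} D. R. Heath-Brown, \emph{Prime twins and Siegel zeros}, Proc. London Math. Soc. 47 (1983), 193--224.
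\bibitem{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. 11 (1978), 225--231.
\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.
\bibitem{Ko} D. Koukoulopoulos, \emph{The Distribution of Prime Numbers}, Amer. Math. Soc., 2019.
\bibitem{LS} Y. P. Liu and M. Sawhney, \emph{On further questions regarding unit fractions}, arXiv:2404.07113.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. 27 (1975), 353--370.
\bibitem{OAI} OpenAI, \emph{Short Egyptian fractions}, preprint (2026), github.com/openai/math.
\bibitem{Pr} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math. 59 (1955), 91--97.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.
\bibitem{Vo} M. D. Vose, \emph{Egyptian fractions}, Bull. London Math. Soc. 17 (1985), 21--24.
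\end{thebibliography}

\end{document}
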